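\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bohr}{Bohr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Doubling metrics from a spectral projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sanders' theorem that a normal set of relative polynomial growth lies in a small, low-dimensional ball of a (left and right) translation invariant pseudo-metric. The only outside tool is the spectral theorem for one self-adjoint operator. The argument applies to all groups, not just hereditarily monomial ones, and lowers the dimension from $O(d\log^3 2d)$ to $O(d)$, which is the right order.
\end{abstract}

\maketitle

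\section{Introduction}

Suppose that $A$ is a finite subset of a group $G$, and write $A^n$ for the set of products of $n$ elements of $A$. We call $A$ a \emph{symmetric neighbourhood of the identity} if $1_G \in A$ and $A=A^{-1}$, and \emph{normal} if it is a union of conjugacy classes.

Given a pseudo-metric $\rho$ on $G$ which is invariant under left and right translation, put $B(\rho,\delta):=\{x \in G:\rho(x,1_G)\leq \delta\}$. Such a ball is \emph{$D$-dimensional} if it is finite, $\delta>0$, and
\begin{equation*}
|B(\rho,2\delta')| \leq 2^D|B(\rho,\delta')| \textrm{ whenever } 0<\delta' \leq \delta.
\end{equation*}
Balls of this kind can stand in for coset progressions in many applications of Fre{\u\i}man's theorem. Sanders showed that they account for sets of relative polynomial growth, first in abelian groups \cite{San09} and then in \emph{hereditarily monomial} groups. These are the finite groups for which every irreducible representation of every subgroup is induced from a one-dimensional one. Here and below $d \geq 1$, as in the propositions from which Sanders derives his result.

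\begin{theorem}[{\cite[Theorem 1.3]{San12a}}]\label{thm.sanders}
Let $A$ be a symmetric normal neighbourhood of the identity in a hereditarily monomial group, and assume $|A^n| \leq n^d|A|$ for every $n \geq 1$. Then some (left and right) translation invariant pseudo-metric has an $O(d\log^3 2d)$-dimensional ball $B$ of positive radius with $A \subset B$ and $|B| \leq \exp(O(d\log 2d))|A|$.
\end{theorem}

Our purpose is to prove this more simply. The simpler argument also gives more.

\begin{theorem}\label{thm.main}
Let $A$ be a finite symmetric normal neighbourhood of the identity in an arbitrary group $G$, and assume $|A^n| \leq n^d|A|$ for every $n \geq 1$. Then some (left and right) translation invariant pseudo-metric on $G$ has a $28d$-dimensional ball $B$ of positive radius with
\begin{equation*}
A \subset B \subset A^{O(d^3\log^2 2d)} \quad\textrm{and}\quad |B| \leq (32d)^{7d}|A|.
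\end{equation*}
\end{theorem}

The growth hypothesis will be needed for just one value of $n$, of order $d^3\log^2 2d$. The dimension cannot be improved by more than a constant factor, as an example in the appendix shows.

To see what has been saved, recall how \cite{San12a} proceeds. After passing to the group generated by $A$, it uses the non-abelian Fourier transform, Frobenius reciprocity and the monomial hypothesis to show that the large spectrum of a power of $A$ consists of one-dimensional representations. It then bounds the growth of this spectrum, gives it additive structure by Chang's covering lemma, and converts that structure into a doubling estimate for a Bohr set. Two further Fourier arguments show that the Bohr set is small and contains $A$. We know of no other proof of Theorem \ref{thm.sanders}. The later abelian treatments in \cite{San12b,San13} lose fewer logarithms, but still rest on characters and Chang's lemma.

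We restrict the regular representation to the large eigenspaces of one averaging operator and measure distance in the operator norm. The doubling estimate then comes from the telescoping identity for $U^n-V^n$. That identity does not require $U$ and $V$ to commute, so we never have to decompose the representation, bound its dimension, or find any structure in the spectrum. In particular there is no character theory and no use of Chang's lemma. We do not describe the ball by linear characters, as the proof in \cite{San12a} does, but this is not part of Theorem \ref{thm.sanders}.

Several of the ideas are borrowed. The closest antecedent of Proposition \ref{prop.growth} is \cite[Lemma 3.4]{San20}, where Sanders controls the dimension of an abelian Bohr set by dilating a separated set. Our proof is his, with Lemma \ref{lem.power} in place of a fact about the circle. Estimates like Lemma \ref{lem.power} are familiar from work on Hilbert's fifth problem (see \cite{Gle52,Tao14}), whose methods Breuillard, Green and Tao \cite{BGT12} applied to approximate groups. Proposition \ref{prop.spectrum} is an operator version of Bogolyubov's argument \cite{Bog39}. As in \cite{San12a}, it uses high convolution powers in the manner of Schoen \cite{Sch03}, and places $A$ in the Bohr set of a large spectrum in the manner of Green and Ruzsa \cite{GR07}. Large eigenspaces of convolution operators, and Bohr sets of unitary representations, both appear in \cite{San11}.

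In \S\ref{sec.rep} we fix notation. In \S\ref{sec.growth} we show that a Bohr set which doubles at one scale doubles at all smaller ones, and in \S\ref{sec.spectrum} we find Bohr sets lying between $A$ and a power of $A$. These two sections are independent, and \S\ref{sec.proof} joins them by the pigeon-hole principle.

\section{Unitary representations and Bohr sets}\label{sec.rep}

Suppose that $\pi$ is a unitary representation of a group $G$ on a Hilbert space. Writing $\|\cdot\|$ for the operator norm (as well as the norm of a vector), put
\begin{equation*}
\rho_\pi(x,y):=\|\pi(x)-\pi(y)\| \quad\textrm{and}\quad \Bohr(\pi,\delta):=B(\rho_\pi,\delta).
\end{equation*}
Multiplication by a unitary on either side preserves the operator norm, so $\rho_\pi$ is a (left and right) translation invariant pseudo-metric. Consequently the closed ball of radius $\delta$ about $x$ is $x\Bohr(\pi,\delta)$, and $\rho_\pi(x^n,1_G) \leq n\rho_\pi(x,1_G)$ for all $n \geq 0$.

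We give $G$ counting measure and write $\lambda$ for the left regular representation on $\ell^2(G)$, so that $(\lambda(x)f)(y)=f(x^{-1}y)$.

We need the spectral theorem in the following form. If $T$ is a bounded self-adjoint operator on $\ell^2(G)$, then its spectral projection $P$ for the set $\{t\in\R:|t| \geq 1/2\}$ is an orthogonal projection which commutes with every bounded operator commuting with $T$, and
\begin{equation}\label{eqn.spec}
\|Tv\| \geq \tfrac{1}{2}\|v\| \textrm{ if } Pv=v, \qquad \|Tv\| \leq \tfrac{1}{2}\|v\| \textrm{ if } Pv=0.
\end{equation}
When $G$ is finite, as it is in Theorem \ref{thm.sanders}, $T$ is a hermitian matrix and $P$ projects onto the span of the eigenvectors whose eigenvalues have modulus at least $1/2$.

\section{Growth of Bohr sets}\label{sec.growth}

Throughout this section $\pi$ is any unitary representation of $G$. We first observe that, near the identity, taking $n$th powers stretches distances by a factor of about $n$.

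\begin{lemma}\label{lem.power}
Suppose that $x,y \in \Bohr(\pi,\eta)$ and $n$ is a positive integer with $(n-1)\eta \leq 1/2$. Then $\rho_\pi(x^n,y^n) \geq \frac{n}{2}\rho_\pi(x,y)$.
\end{lemma}

\begin{proof}
Put $U:=\pi(x)$, $V:=\pi(y)$ and $W:=U-V$, so that
\begin{equation*}
U^n-V^n=\sum_{j=0}^{n-1}U^jWV^{n-1-j}.
\end{equation*}
Each summand is close to $W$:
\begin{align*}
\|U^jWV^{n-1-j}-W\| &\leq \left(\|U^j-I\|+\|V^{n-1-j}-I\|\right)\|W\|\\
&\leq (n-1)\eta\|W\| \leq \tfrac{1}{2}\|W\|.
\end{align*}
Hence $\|U^n-V^n\| \geq n\|W\|-\frac{n}{2}\|W\|$, which is the claim.
\end{proof}

\begin{proposition}\label{prop.growth}
Suppose that $\delta \in (0,1/16]$ and
\begin{equation*}
|\Bohr(\pi,16\delta)| \leq 2^D|\Bohr(\pi,\delta)|<\infty.
\end{equation*}
Then $\Bohr(\pi,\delta)$ is $D$-dimensional.
\end{proposition}

\begin{proof}
Fix $\delta' \in (0,\delta]$ and let $X$ be a maximal subset of $\Bohr(\pi,2\delta')$ whose points are at distance greater than $\delta'$ from each other. By maximality the balls $x\Bohr(\pi,\delta')$ with $x \in X$ cover $\Bohr(\pi,2\delta')$, so it is enough to show that $|X| \leq 2^D$.

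Put $n:=\lceil 4\delta/\delta'\rceil$, so that
\begin{equation*}
4\delta \leq n\delta' \leq 5\delta \quad\textrm{and}\quad (n-1)\cdot 2\delta' \leq 8\delta \leq 1/2.
\end{equation*}
By Lemma \ref{lem.power}, distinct $x,y \in X$ have $\rho_\pi(x^n,y^n)>n\delta'/2 \geq 2\delta$. The $|X|$ balls $x^n\Bohr(\pi,\delta)$ are therefore disjoint. They all lie in $\Bohr(\pi,16\delta)$, because $\rho_\pi(x^n,1_G) \leq 2n\delta' \leq 10\delta$. Thus $|X||\Bohr(\pi,\delta)| \leq |\Bohr(\pi,16\delta)|$, and so $|X| \leq 2^D$.
\end{proof}

\section{Bohr sets from large eigenspaces}\label{sec.spectrum}

We now construct the representation. Normality of $A$ is used only to make the operator $T$ below commute with translations.

\begin{proposition}\label{prop.spectrum}
Suppose that $A$ is a finite symmetric normal neighbourhood of the identity in $G$, and $r$ and $k$ are positive integers such that
\begin{equation*}
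25|A^m| \leq 4^k|A|, \textrm{ where } m:=rk^2+1.
\end{equation*}
Then there is a unitary representation $\pi$ of $G$ with
\begin{equation*}
A \subset \Bohr(\pi,12/r) \quad\textrm{and}\quad \Bohr(\pi,1) \subset A^{2m}.
\end{equation*}
\end{proposition}

\begin{proof}
The powers of $A$ are nested and $(1+3/r)^r \geq 4$, so $|A^{rk+1}| \leq (1+3/r)^{rk}|A|$. Hence there is some $l \in \{1,\dots,rk\}$ with $|A^{l+1}| \leq (1+3/r)|A^l|$. Put
\begin{equation*}
S:=A^l \quad\textrm{and}\quad T:=\frac{1}{|S|}\sum_{s \in S}\lambda(s).
\end{equation*}
Since $S$ is symmetric, $T$ is self-adjoint, and since $S$ is normal, $T$ commutes with every $\lambda(x)$. The projection $P$ of \eqref{eqn.spec} then commutes with $T$ and with every $\lambda(x)$. Let $\pi$ be the restriction of $\lambda$ to $H$, the range of $P$.

For the first inclusion, suppose that $a \in A$. The sets $aS\setminus S$ and $S \setminus aS$ have the same size, which is at most $|A^{l+1}|-|A^l| \leq 3|S|/r$. Cancelling common terms gives $\|\lambda(a)T-T\| \leq 6/r$. If $v \in H$ then $\lambda(a)v-v \in H$, and so by \eqref{eqn.spec}
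\begin{equation*}
\|\lambda(a)v-v\| \leq 2\|T(\lambda(a)v-v)\| = 2\|(\lambda(a)T-T)v\| \leq \frac{12}{r}\|v\|.
\end{equation*}
In other words $a \in \Bohr(\pi,12/r)$.

For the second inclusion, consider $f:=T^k1_A$. This function is supported on $S^kA \subset A^m$ and its values sum to $|A|$, so the Cauchy--Schwarz inequality and the hypothesis give
\begin{equation*}
\|f\| \geq \frac{|A|}{|A^m|^{1/2}} \geq 5\cdot 2^{-k}|A|^{1/2}.
\end{equation*}
The kernel of $P$ is invariant under $T$, so $k$ applications of \eqref{eqn.spec} show that
\begin{equation*}
\|f-Pf\|=\|T^k(I-P)1_A\| \leq 2^{-k}|A|^{1/2} \leq \tfrac{1}{5}\|f\|.
\end{equation*}
It follows that for every $x \in \Bohr(\pi,1)$ we have
\begin{equation*}
\|\lambda(x)f-f\| \leq \|(\pi(x)-I)Pf\|+2\|f-Pf\| \leq \tfrac{7}{5}\|f\|<\sqrt{2}\|f\|.
\end{equation*}
Thus $\lambda(x)f$ and $f$ are not orthogonal, and their supports must meet. We conclude that $xA^m \cap A^m \neq \emptyset$, whence $x \in A^{2m}$.
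\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

It remains to choose the parameters. We take $r$ of order $d$, which leaves about $\log 2d$ scales between the radii $12/r$ and $1$. The total growth across them is $\exp(O(d\log 2d))$, so across one of them it is $\exp(O(d))$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $J$ be the positive integer with $2d \leq 16^J<32d$, and put
\begin{equation*}
r:=12\cdot 16^J, \qquad k:=\lceil 20dJ\rceil, \qquad m:=rk^2+1=O(d^3\log^2 2d).
\end{equation*}
Since $d \leq 16^J/2$ and $J \leq 16^{J-1}$, we have $k \leq 21dJ \leq 16^{2J}$, and so $2m \leq 26\cdot 16^{5J} \leq 16^{7J}$. The growth hypothesis with $n=2m$ then gives
\begin{equation}\label{eqn.size}
|A^{2m}| \leq 2^{28dJ}|A|.
\end{equation}
In particular $25|A^m| \leq 2^{40dJ}|A| \leq 4^k|A|$, and Proposition \ref{prop.spectrum} supplies a unitary representation $\pi$ of $G$ with
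\begin{equation*}
A \subset \Bohr(\pi,16^{-J}) \subset \Bohr(\pi,1) \subset A^{2m}.
\end{equation*}
By these inclusions and \eqref{eqn.size},
\begin{equation*}
\prod_{j=1}^J\frac{|\Bohr(\pi,16^{1-j})|}{|\Bohr(\pi,16^{-j})|} \leq \frac{|A^{2m}|}{|A|} \leq 2^{28dJ},
\end{equation*}
so for some $j \in \{1,\dots,J\}$ the $j$th factor is at most $2^{28d}$. Proposition \ref{prop.growth} tells us that $B:=\Bohr(\pi,16^{-j})$ is a $28d$-dimensional ball in $\rho_\pi$. Finally $A \subset B \subset A^{2m}$, and by \eqref{eqn.size} we have $|B| \leq (16^J)^{7d}|A| \leq (32d)^{7d}|A|$.
\end{proof}

\appendix

\section{A lower bound for the dimension}

The following standard example (compare \cite[\S2.2]{San13}) plays no part in the proof. Let $d$ be a positive integer and $A:=\{-1,0,1\}^d \subset \Z^d$. The $n$-fold sumset of $A$ has size $(2n+1)^d \leq n^d|A|$, so Theorem \ref{thm.main} applies.

Suppose that $B$ is any $D$-dimensional ball containing $A$. Then $|B+B| \leq 2^D|B|$, and Pl{\"u}nnecke's inequality (see \cite[\S6.5]{TV06}) gives $|B+B+B| \leq 2^{3D}|B|$. On the other hand, the set $E:=B+[0,1]^d\subset\R^d$ has volume $|B|$, while $E+E$ has volume $|B+B+\{0,1\}^d| \leq |B+B+B|$. By the Brunn--Minkowski inequality the volume of $E+E$ is at least $2^d$ times that of $E$. Hence $D \geq d/3$.

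\end{document}
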